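\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the tiling theorem for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C^k_s$ be the $k$-uniform tight cycle on $s$ vertices, where $k\ge3$.
Han, Lo and Sanhueza-Matamala proved that if $s\ge 5k^2$ is not a multiple of $k$, then minimum codegree $(1/2+1/(2s)+o(1))n$ forces a perfect $C^k_s$-tiling in a $k$-uniform hypergraph whose order $n$ is divisible by $s$.
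We give a short, self-contained proof, which works for every $s\ge k^2$.
Their covering theorem follows along the way, in the same range.

The proof uses no regularity lemma, no nibble and no linear programming.
Instead, we weight each vertex by its expected contribution to a largest tiling of a random vertex set.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $F$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}.
A family of disjoint copies of $F$ in $H$ is called an \emph{$F$-tiling}, and it is \emph{perfect} when no vertex of $H$ is left over.
Which minimum degree guarantees a perfect $F$-tiling?
For graphs, Hajnal and Szemer\'edi~\cite{HS} answered this when $F$ is a clique, and K\"uhn and Osthus~\cite{KO} answered it for every $F$, up to an additive constant.
This paper concerns the case where $k\ge3$ and $F$ is a tight cycle.

\subsection{Tiling and covering thresholds}

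The \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest $\delta$ such that any $k-1$ vertices of $H$ lie together in at least $\delta$ edges.
For $n$ divisible by $|V(F)|$, we write $t(n,F)$ for the largest minimum codegree of an $n$-vertex $k$-graph with no perfect $F$-tiling.
Likewise, $c(n,F)$ is the largest minimum codegree of an $n$-vertex $k$-graph in which some vertex lies in no copy of $F$.

For large $n$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found $t(n,F)$ when $F$ is a single edge, and Mycroft~\cite{My} found it asymptotically when $F$ is complete $k$-partite.
Few cases are known in which $F$ is not $k$-partite.
They include the tetrahedron~\cite{KM,LM} and the generalised triangle~\cite{BKMM}.

\subsection{Tight cycles}

For $s>k$, the \emph{tight cycle} $C^k_s$ has vertex set $\mathbb{Z}_s$ and edges $\{i+1,\dots,i+k\}$ for $i\in\mathbb{Z}_s$.
It is $k$-partite exactly when $k$ divides $s$, and then $t(n,C^k_s)=(1/2+o(1))n$ by~\cite{My}.
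Han, Lo and Sanhueza-Matamala~\cite{HLS} treated the other lengths.
Their main result is the following theorem for $s\ge5k^2$ with $s\not\equiv0\bmod k$.

\begin{theorem}\label{thm:tiling}
Let $k\ge3$, $s\ge k^2$ and $\gamma>0$.
If $n$ is sufficiently large and divisible by $s$, then
\[
t(n,C^k_s)\le\left(\frac12+\frac1{2s}+\gamma\right)n .
\]
\end{theorem}

They also proved the next theorem for $s\ge2k^2$.

\begin{theorem}\label{thm:covering}
Let $k\ge3$, $s\ge k^2$ and $\gamma>0$.
If $n$ is sufficiently large, then $c(n,C^k_s)\le(1/2+\gamma)n$.
\end{theorem}

A construction from the same paper shows that Theorem~\ref{thm:tiling} is asymptotically sharp for many pairs $(k,s)$.

\begin{proposition}[\cite{HLS}]\label{prop:lower}
Let $s>k$ be such that $k/\gcd(k,s)$ is even, and let $s$ divide $n$.
Then $t(n,C^k_s)\ge(1/2+1/(2s))n-k$.
\end{proposition}

Later work of Piga, Sanhueza-Matamala and Schacht~\cite{PSS} and of Ma and Rong~\cite{MR} deals with the codegree that forces a single copy of $C^k_s$.
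For tilings, the only earlier proof we know is the original one.
It applies the regular slice lemma~\cite{ABCM} and a hypergraph embedding lemma, and it improves a weighted fractional tiling with two kinds of tile through a case analysis.
A general theorem of Lang~\cite{La} offers another possible route, as it reduces a tiling threshold to three others, for space, divisibility and covering.

Our proof needs none of these results.
The only tools quoted are the mean value theorem and the inequalities of Jensen, Cauchy--Schwarz and Chernoff.
The main saving is in finding an almost perfect tiling, which takes up much of~\cite{HLS} and here comes down to Lemmas~\ref{lem:weights} and~\ref{lem:light}.

\subsection{Organisation of the paper}

Section~\ref{sec:notation} contains notation, an outline and the sources of the ideas used.
Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}.
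Section~\ref{sec:gadgets} gives a way of producing many tight cycles, which leads to Theorem~\ref{thm:covering} in Section~\ref{sec:covering} and to an absorbing set in Section~\ref{sec:absorption}.
Section~\ref{sec:tiling} reduces Theorem~\ref{thm:tiling} to finding an almost perfect tiling, and Sections~\ref{sec:weights} and~\ref{sec:almost} find one.
Section~\ref{sec:remarks} has some final remarks.

\section{Notation and sketch of the proof}\label{sec:notation}

Throughout, $H$ is a $k$-graph on a set $V$ of $n$ vertices.
In Sections~\ref{sec:gadgets}--\ref{sec:almost} we fix $k\ge3$ and $s\ge k^2$, and \emph{tiling} means $C^k_s$-tiling.
We write $[m]=\{1,\dots,m\}$, $S+v=S\cup\{v\}$ and $S-v=S\setminus\{v\}$.
For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices $v$ for which $S+v$ is an edge of $H$.
Given weights $w\colon V\to[0,1]$, let $w(S)=\sum_{v\in S}w(v)$.
In a hierarchy such as $1/n\ll c\ll\gamma,1/s$, each constant is positive and sufficiently small in terms of those to its right.

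A \emph{closed walk} in a $k$-graph is a sequence $v_1\cdots v_s$ of vertices in which any $k$ cyclically consecutive terms form an edge.
If all its terms are distinct, we call it an \emph{$s$-cycle}.
Thus $s$-cycles are labelled copies of $C^k_s$, and we count them as sequences.

\subsection{Sketch of the proof of Theorem~\ref{thm:tiling}}

We first write down one closed walk of length $s$ in a $k$-graph $F$ made of an edge and $k-1$ extra vertices.
By convexity, any large family of homomorphisms from $F$ to $H$ yields $\Omega(n^s)$ cycles modelled on this walk.
This is used twice.
The first use gives absorbers, so that an almost perfect tiling suffices.
The second shows that, for any vertex weights $w$, there are $\Omega(n^s)$ cycles of weight at most about $s\,w(V)/n$.

Now let $w(v)$ be the probability that the presence of $v$ enlarges a largest tiling of a suitable random set.
Then $w(V)$ is at most about $\nu$, the size of a largest tiling of $H$.
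A second moment argument shows that all but $O(n^{s-1})$ cycles have weight at least about $1$.
Some cycle satisfies both bounds, so $\nu$ is at least about $n/s$.

\subsection{Sources of the ideas}

Using extra vertices to permute the vertices of an edge along a walk is the gadget idea of~\cite{HLS}, and $F$ is a version of the $k$-graph $F^*_s$ there.
(For walks and permutations, see also Sankar~\cite{Sa}.)
From~\cite{HLS} we also take the use of a common link to interchange two vertices, and the idea of ordering an edge so that at most one extra vertex is hard to choose.
Lemma~\ref{lem:blowup} is the usual counting proof of a theorem of Erd\H{o}s~\cite{Er}.
Absorption goes back to R\"odl, Ruci\'nski and Szemer\'edi (see~\cite{RRS}), and our absorbers are those of Lo and Markstr\"om~\cite{LM}.
Sorting vertices by weight and choosing greedily is familiar from applications of Farkas' lemma, as in~\cite{KM}.
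The background to our choice of weights is given in Section~\ref{sec:weights}.

\section{Lower bound}\label{sec:lower}

We recall the construction of~\cite{HLS}. It is not needed for the two theorems.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Partition $V$ into $A$, $B$ and $T$ with $|T|=n/s-1$ and $|B|\le|A|\le|B|+1$.
Take as edges the $k$-sets which meet $T$ or have an odd number of vertices in $B$.
The minimum codegree is at least $|T|+|B|-k+1\ge(1/2+1/(2s))n-k$.

Suppose that an $s$-cycle $v_1\cdots v_s$ avoids $T$.
Comparing consecutive edges, we see that $v_i\in B$ if and only if $v_{i+k}\in B$.
So membership of $B$ has period $d=\gcd(k,s)$ along the cycle.
The number of vertices of $B$ in an edge of the cycle is therefore a multiple of $k/d$, and hence even, a contradiction.
Thus a $C^k_s$-tiling has at most $|T|<n/s$ members.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

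Let $F$ be the $k$-graph with vertices $x_1,\dots,x_k,y_1,\dots,y_{k-1}$ whose edges are $X=\{x_1,\dots,x_k\}$ and
\[
X-x_i+y_i,\qquad X-x_{i+1}+y_i\qquad(i\in[k-1]).
\]

\begin{lemma}\label{lem:walk}
There is a closed walk $z_1\cdots z_s$ in $F$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item each $y_i$ occurs at most once, and
\item the $2k-1$ terms $z_{s-k+2},\dots,z_s,z_1,\dots,z_k$ all lie in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k$ divides $s$, repeat $x_1\cdots x_k$.
Otherwise let $d=\gcd(k,s)$ and $m=k/d\ge2$.
As $s>k^2$ and $d$ divides both numbers, $s\ge k^2+d$.

Take $k$ cells, numbered $1,\dots,k$ and read modulo $k$, each holding one vertex of $F$.
At each time $t=1,\dots,s$ we may replace the vertex in cell $t$, and we then record the vertex in that cell as $z_t$.
For $-k<t\le0$, let $z_t$ be the vertex that starts in cell $t$.
After time $t$ the cells hold $z_{t-k+1},\dots,z_t$.
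So $z_1\cdots z_s$ is a closed walk provided that
\begin{enumerate}[label=(\alph*)]
\item the vertices in the cells always form an edge, and
\item for every $q$, the vertex that starts in cell $q$ ends in cell $q+s$,
\end{enumerate}
since (b) says that $z_{t+s}=z_t$ for $-k<t\le0$.

The orbits of $q\mapsto q+s$ are the residue classes modulo $d$.
Each has $m$ cells, and their first cells are $1,\dots,d$.
For $j\in[d]$ and $i\in[m]$, start with $x_{(j-1)m+i}$ in cell $j+(i-1)s$.
Divide the first $k^2$ times into $k=dm$ \emph{rounds} of length $k$.
We treat the orbits in order, spending $m$ rounds on each, and make no other replacements.

For the first orbit, proceed as follows.
In round $i<m$, put $y_i$ in cell $1$, and later in that round replace $x_{i+1}$ by $x_i$ in cell $1+is$.
In round $m$, put $x_m$ in cell $1$.
The sets held by the cells are
\[
X,\quad X-x_1+y_1,\quad X-x_2+y_1,\quad\dots,\quad X-x_{m-1}+y_{m-1},\quad X-x_m+y_{m-1},\quad X,
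\]
all of which are edges, and each $x_i$ with $i\in[m]$ moves from cell $1+(i-1)s$ to cell $1+is$.
For the $j$th orbit do the same, adding $j-1$ to the cell numbers and $(j-1)m$ to the subscripts and round numbers.
Then (a) and (b) hold.

Any $y_i$ that is used is replaced at the next visit to its cell, which gives (i).
The last of them is recorded at time $k(k-2)+d\le s-2k$.
So the last $2k$ terms lie in $X$, and a cyclic shift gives (ii).
\end{proof}

For example, if $k=3$ and $s=10$, then the walk before the shift is $y_1x_1x_3\;y_2x_1x_2\;x_3x_1x_2\;x_3$.
From now on, $z_1\cdots z_s$ is a fixed walk as in Lemma~\ref{lem:walk}.

A \emph{gadget} in $H$ is a map $f\colon V(F)\to V$, not necessarily injective, which sends edges to edges.
To specify one, we choose an edge $e$ of $H$, an ordering $f(x_1),\dots,f(x_k)$ of $e$, and vertices
\begin{equation}\label{eq:y}
f(y_i)\in N(e-f(x_i))\cap N(e-f(x_{i+1}))\qquad(i\in[k-1]).
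\end{equation}
A sequence $v_1\cdots v_s$ \emph{follows} a set $\G$ of gadgets if, for every set $I$ of $k$ cyclically consecutive indices, some $f\in\G$ satisfies $v_t=f(z_t)$ for all $t\in I$.
Such a sequence is a closed walk in $H$.

\begin{lemma}\label{lem:blowup}
Let $1/n\ll c\ll\eta,1/s$.
If $\G$ is a set of at least $\eta n^{2k-1}$ gadgets in $H$, then at least $cn^s$ of the $s$-cycles in $H$ follow $\G$.
\end{lemma}

\begin{proof}
Give each vertex of $F$ a list of vertices of $H$, with all entries chosen independently and uniformly at random.
Call this a \emph{success} if every map that sends each vertex of $F$ to an entry of its list belongs to $\G$.
When all lists have length $1$, success has probability at least $\eta$.
If one list is lengthened from $1$ to $s$, then the probability of success conditional on the other lists changes from some $\rho$ to $\rho^s$, and $\EE\rho^s\ge(\EE\rho)^s$ by Jensen's inequality.
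So when all $2k-1$ lists have length $s$, success has probability at least $\eta^{s^{2k-1}}\ge2c$.

Let $v_t$ be the $t$th entry in the list of $z_t$.
The sequence $v_1\cdots v_s$ is uniform in $V^s$.
In the event of success it follows $\G$, because any $k$ cyclically consecutive terms come from different lists.
It has a repeated term with probability at most $s^2/n\le c$.
\end{proof}

\section{Covering thresholds for tight cycles}\label{sec:covering}

Theorem~\ref{thm:covering} follows from the case $u=v$ of the next lemma.

\begin{lemma}\label{lem:link}
Let $1/n\ll c\ll\gamma,1/s$ and suppose that $\delta_{k-1}(H)\ge(1/2+\gamma)n$.
For all $u,v\in V$, possibly equal, there are at least $cn^{s-1}$ sequences $P\in V^{s-1}$ such that both $uP$ and $vP$ are $s$-cycles.
\end{lemma}

\begin{proof}
Let $\G$ be the set of gadgets $f$ with $u,v\in N(f(X-z_1))$.
To build one, map $k-2$ vertices of $X-z_1$ onto a $(k-2)$-set $S\subseteq V\setminus\{u,v\}$, and map the remaining one into $N(S+u)\cap N(S+v)$.
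Then choose $f(z_1)\in N(f(X-z_1))$, and choose the $f(y_i)$ as in~\eqref{eq:y}.
Any two neighbourhoods share at least $2\gamma n$ vertices, so each step offers at least $\gamma n$ choices.
Hence $|\G|\ge(\gamma n)^{2k-1}$.

By Lemma~\ref{lem:blowup}, at least $2cn^s$ of the $s$-cycles follow $\G$, and so at least $cn^s$ of these avoid $u$ and $v$.
Let $v_1\cdots v_s$ be one of them.
By Lemma~\ref{lem:walk}(ii), each of its edges through $v_1$ equals $f(X)$ for some $f\in\G$ with $f(z_1)=v_1$.
It therefore remains an edge when $v_1$ is replaced by $u$ or by $v$.
So $P=v_2\cdots v_s$ is as required, and each $P$ arises at most $n$ times.
\end{proof}

\section{Absorption}\label{sec:absorption}

The passage from Lemma~\ref{lem:link} to an absorbing set is standard~\cite{LM}, and we include it for completeness.

\begin{lemma}\label{lem:absorb}
Let $1/n\ll\alpha\ll\mu\ll\gamma,1/s$ and suppose that $\delta_{k-1}(H)\ge(1/2+\gamma)n$.
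Then there is a set $A\subseteq V$ with $|A|\le\mu n$ such that $H[A\cup R]$ has a perfect tiling whenever $R\subseteq V\setminus A$, $|R|\le\alpha n$ and $s$ divides $|R|$.
\end{lemma}

\begin{proof}
Let $\mu\ll c\ll\gamma,1/s$ and $\beta=(c/2)^{s+1}/(s^2)!$.
Say that an $s^2$-set $B$ \emph{absorbs} an $s$-set $T$ if they are disjoint and both $H[B]$ and $H[B\cup T]$ have perfect tilings.

Fix $T=\{u_1,\dots,u_s\}$ and a set $Z$ of at most $\mu n$ vertices.
Choose an $s$-cycle $v_1\cdots v_s$ and then, for each $i\in[s]$, a sequence $P_i$ such that $u_iP_i$ and $v_iP_i$ are $s$-cycles.
Lemma~\ref{lem:link} provides at least $cn^s$ choices for the cycle and at least $cn^{s-1}$ for each $P_i$.
As $\mu\ll c,1/s$, at each step at least half of the choices avoid $Z\cup T$ and all vertices chosen earlier.
Making only such choices, we obtain an $s^2$-set $B$ that absorbs $T$: the cycles $v_iP_i$ tile $B$, while $v_1\cdots v_s$ and the cycles $u_iP_i$ tile $B\cup T$.
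So at least $\beta n^{s^2}$ subsets of $V\setminus Z$ absorb $T$.

Now pick $m=\lfloor\mu n/s^2\rfloor$ sets $B_1,\dots,B_m$ in turn, each uniformly among the $s^2$-sets disjoint from its predecessors.
Whatever the earlier choices, $B_i$ absorbs a given $T$ with probability at least $\beta$.
So the number of $B_i$ absorbing $T$ stochastically dominates a binomial variable with parameters $m$ and $\beta$.
By Chernoff's inequality, it is below $\beta m/2$ with probability at most $e^{-\beta m/8}<n^{-s}$.
Fix an outcome in which every $s$-set is absorbed by at least $\beta m/2\ge\alpha n$ of the $B_i$.
Let $A$ be the union of those $B_i$ for which $H[B_i]$ has a perfect tiling.
Given $R$, split it into $s$-sets and greedily assign to each of them its own absorbing $B_i$.
This yields a perfect tiling of $H[A\cup R]$.
\end{proof}

\section{Tiling thresholds for tight cycles}\label{sec:tiling}

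The remaining ingredient is the following lemma, proved in Section~\ref{sec:almost}.

\begin{lemma}\label{lem:almost}
Let $1/n\ll\alpha,1/s$ and suppose that $\delta_{k-1}(H)\ge(1/2+1/(2s))n$.
Then some tiling of $H$ misses at most $\alpha n$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Let $1/n\ll\alpha\ll\mu\ll\gamma,1/s$, where $s$ divides $n$, and suppose that $\delta_{k-1}(H)\ge(1/2+1/(2s)+\gamma)n$.
Take $A$ from Lemma~\ref{lem:absorb}.
The case $R=\emptyset$ shows that $s$ divides $|A|$.
Since $|A|\le\gamma n$, Lemma~\ref{lem:almost} applies to $H[V\setminus A]$ and tiles all of it except for a set $R$ with $|R|\le\alpha n$.
As $s$ divides $|R|$, the rest of $H$, namely $H[A\cup R]$, has a perfect tiling.
\end{proof}

\section{Weights from the matching number}\label{sec:weights}

Let $\nu(J)$ be the largest number of disjoint edges in an $s$-graph $J$.
The next lemma gives a fractional cover of all but a few edges of $J$, with total weight not much more than $\nu(J)$.

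Statements of this kind are known.
They can be derived from linear programming duality and the Frankl--R\"odl--Pippenger theorem (see Kahn~\cite{Ka}), and one due to Cao, Liu and Zhang is recorded in~\cite[Lemma~2.1]{GKLY}.
The point here is the direct proof.
It is close in spirit to the theorem of Wooders and Zame~\cite{WZ} that, in a large cooperative game, the expected marginal contributions of the players (the Shapley value) lie in the approximate core.

\begin{lemma}\label{lem:weights}
Let $0<\eps<1/2$ and let $J$ be an $s$-graph on a set $V$ of $n$ vertices.
Then there is $w\colon V\to[0,1]$ such that $(1-2\eps)w(V)\le\nu(J)$, and $w(e)\ge1-\eps$ for all but at most $s^3\eps^{-2s}n^{s-1}$ edges $e$ of $J$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ and $v\in V$, write $\nu(U)=\nu(J[U])$ and
\[
D_v(U)=\nu(U+v)-\nu(U-v)\in\{0,1\}.
\]
Note that $D_v(U)$ does not depend on whether $v\in U$.

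Let $U$ contain each vertex independently with probability $p$, and let $g(p)=\EE\,\nu(U)$.
If each vertex $v$ had its own probability $p_v$, then $\EE\,\nu(U)$ would be a polynomial, affine in $p_v$ with slope $\EE D_v(U)$.
So the chain rule gives $g'(p)=\sum_v\EE D_v(U)$, which is the Margulis--Russo formula.
As $0\le g\le\nu(J)$, the mean value theorem gives $p\in[\eps,1-\eps]$ with $(1-2\eps)g'(p)\le\nu(J)$.
Fix this $p$ and set
\[
w(v)=\EE D_v(U).
\]
Then $(1-2\eps)w(V)\le\nu(J)$.

Let $e=\{v_1,\dots,v_s\}$ be an edge with $w(e)<1-\eps$.
Any matching in $U\setminus e$ can be extended by $e$.
Adding the vertices of $e$ one at a time, we get
\[
1\le\nu(U\cup e)-\nu(U\setminus e)=\sum_{j=1}^sD_{v_j}\bigl((U\setminus e)\cup\{v_1,\dots,v_{j-1}\}\bigr).
\]
Taking expectations gives
\[
1\le\sum_{j=1}^s\EE\bigl[D_{v_j}(U)\bigm|U\cap(e-v_j)=\{v_1,\dots,v_{j-1}\}\bigr].
\]
So for some $j$ the $j$th term exceeds $w(v_j)+\eps/s$.
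For one such $j$, \emph{assign} $e$ to $v=v_j$, and let $\cE_e$ be the event conditioned on in that term.
This event depends only on $U\cap(e-v)$ and has probability at least $\eps^{s-1}$.
Hence
\begin{equation}\label{eq:cov}
\Cov\bigl(D_v(U),\mathbf 1_{\cE_e}\bigr)=\PP(\cE_e)\bigl(\EE[D_v(U)\mid\cE_e]-w(v)\bigr)\ge\eps^s/s .
\end{equation}

Now fix $v$.
Among the edges assigned to $v$, take a maximal family $e_1,\dots,e_r$ for which the sets $e_i-v$ are pairwise disjoint.
The events $\cE_{e_i}$ are independent, so the number $Y$ of them that occur has variance at most $r$.
By~\eqref{eq:cov} and the Cauchy--Schwarz inequality,
\[
r\eps^s/s\le\Cov(D_v(U),Y)\le\sqrt{\Var D_v(U)\,\Var Y}\le\sqrt r ,
\]
so $r\le s^2\eps^{-2s}$.
By maximality, every edge assigned to $v$ contains $v$ and a vertex of some $e_i-v$.
There are at most $rsn^{s-2}\le s^3\eps^{-2s}n^{s-2}$ such edges.
Summing over $v$ completes the proof.
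\end{proof}

\section{Almost perfect $C^k_s$-tilings}\label{sec:almost}

We now show that, for any weights, many cycles are not much heavier than an average $s$-set.
This is where the term $1/(2s)$ in the codegree is used.

\begin{lemma}\label{lem:light}
Let $0<\eps<1/2$, let $1/n\ll c\ll\eps,1/s$ and put $b=\lfloor(1-\eps)n/s\rfloor$.
Suppose that $\delta_{k-1}(H)\ge(1/2+1/(2s))n$.
Then for every $w\colon V\to[0,1]$, at least $cn^s$ of the $s$-cycles in $H$ have weight at most $w(V)/b$.
\end{lemma}

\begin{proof}
List the vertices from heaviest to lightest.
For $j\in[s]$, let $a_j$ be the weight of the vertex in position $jb$.
Then $a_1\ge\dots\ge a_s$ and $b(a_1+\dots+a_s)\le w(V)$.
So it suffices to find $cn^s$ cycles in which, for every $j$, the $j$th heaviest vertex has weight at most $a_j$.
Fewer than $jb$ vertices are heavier than $a_j$, and so, with $\eta=\eps/(2s)$,
\begin{equation}\label{eq:choice}
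\text{any set of at least $jn/s$ vertices has at least $2\eta n$ vertices of weight at most $a_j$.}
\end{equation}
Let $h=\lfloor s/k\rfloor+k-1$.
From $s\ge k^2\ge6k-9$ and $k\ge3$ we get
\begin{equation}\label{eq:numbers}
k-1\le\frac{s+3}6\qquad\text{and}\qquad h\le\frac s3+\frac{s+3}6=\frac{s+1}2 .
\end{equation}

Choose $k-1$ distinct vertices of weight at most $a_s$.
Their neighbourhood has size at least $(s+1)n/(2s)\ge hn/s$, so we can complete them to an edge $e$ with a vertex of weight at most $a_h$.
By~\eqref{eq:choice}, at least $(\eta n)^k/k!$ edges $e$ arise in this way.

Fix such an edge $e$, and for distinct $u,v\in e$ let $L(u,v)=N(e-u)\cap N(e-v)$.
The codegree condition gives $|L(u,v)|\ge n/s$.
Join $u$ and $v$ if $|L(u,v)|\ge(k-1)n/s$.
For any three vertices of $e$, inclusion--exclusion shows that the sizes of their three sets $L$ add up to at least
\[
3\delta_{k-1}(H)-n\ge\frac{(s+3)n}{2s}\ge\frac{3(k-1)n}{s},
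\]
by~\eqref{eq:numbers}, so two of the three vertices are joined.
Take a longest path in this graph on $e$.
An end of the path is joined to no vertex off the path, so the vertices off the path are pairwise joined.
Listing the path and then the remaining vertices, we obtain an ordering $f(x_1),\dots,f(x_k)$ of $e$ in which all consecutive pairs are joined, with at most one exception.

We extend $f$ to a gadget by choosing $f(y_i)\in L(f(x_i),f(x_{i+1}))$ for each $i\in[k-1]$.
By~\eqref{eq:choice}, there are at least $(\eta n)^{k-1}$ ways to do this so that, for some $i_0\in[k]$ and $i_1\in[k-1]$,
\begin{equation}\label{eq:type}
\begin{aligned}
w(f(y_{i_1}))&\le a_1, &\qquad w(f(y_i))&\le a_{k-1} &&\text{for } i\ne i_1,\\
w(f(x_{i_0}))&\le a_h, &\qquad w(f(x_i))&\le a_s &&\text{for } i\ne i_0.
\end{aligned}
\end{equation}
Letting $e$ vary, we find a set $\G$ of at least $(\eta n)^{2k-1}/(k^2\,k!)$ gadgets that satisfy~\eqref{eq:type} with the same $i_0$ and $i_1$.
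By Lemma~\ref{lem:blowup}, at least $cn^s$ of the $s$-cycles follow $\G$.

Let $v_1\cdots v_s$ be one of them, so that each $v_t$ equals $f(z_t)$ for some $f\in\G$.
In $z_1\cdots z_s$, each $y_i$ occurs at most once.
The vertex $x_{i_0}$ occurs at most $\lfloor s/k\rfloor$ times, since any $k$ cyclically consecutive terms are distinct.
So by~\eqref{eq:type} the cycle has no vertex heavier than $a_1$, at most one heavier than $a_{k-1}$, at most $k-1$ heavier than $a_h$, and at most $h$ heavier than $a_s$.
These four facts show that its $j$th heaviest vertex has weight at most $a_j$ for $j=1$, for $1<j\le k-1$, for $k-1<j\le h$ and for $h<j\le s$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
We may assume that $\alpha\le1$.
Let $\eps=\alpha/5$, and take $b$ and $c$ as in Lemma~\ref{lem:light}.
Let $J$ be the $s$-graph on $V$ whose edges are the vertex sets of the $s$-cycles in $H$, and take $w$ from Lemma~\ref{lem:weights}.
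By Lemma~\ref{lem:light}, at least $cn^s/s!$ edges of $J$ have weight at most $w(V)/b$.
This is more than $s^3\eps^{-2s}n^{s-1}$, so one of them has weight at least $1-\eps$.
Therefore
\[
\nu(J)\ge(1-2\eps)w(V)\ge(1-2\eps)(1-\eps)b\ge(1-\alpha)n/s ,
\]
and a largest matching of $J$ gives the required tiling.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

The proof of Lemma~\ref{lem:weights} is not limited to dense hypergraphs.
With $K=s^3\eps^{-2s}$, it produces at most $Kn$ pairs of vertices such that every edge of weight below $1-\eps$ contains one of them.
Suppose that every vertex of $J$ lies in exactly $\Delta>0$ edges and every pair lies in at most $\delta\Delta$ edges.
Summing $w(e)$ over all edges gives $\Delta w(V)\ge(1-\eps)(\Delta n/s-K\delta\Delta n)$, and so
\[
\nu(J)\ge(1-2\eps)(1-\eps)(1-sK\delta)n/s .
\]
This recovers the Frankl--R\"odl--Pippenger theorem for regular hypergraphs.

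Han, Lo and Sanhueza-Matamala~\cite{HLS} asked how small $s$ can be in their tiling theorem.
Theorem~\ref{thm:tiling} shows that $s\ge k^2$ is enough.
Some restriction is necessary, because $t(n,C^3_4)=(3/4+o(1))n$ by~\cite{KM,LM}.
In our argument only Lemma~\ref{lem:walk} needs $s$ to be quadratic in $k$, since~\eqref{eq:numbers} holds as soon as $s\ge6k-9$.

\begin{question}
Is there an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:tiling} holds for all $k\ge3$ and $s\ge Ck$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABCM}
P.~Allen, J.~B\"ottcher, O.~Cooley and R.~Mycroft,
\emph{Tight cycles and regular slices in dense hypergraphs},
J. Combin. Theory Ser. A \textbf{149} (2017), 30--100.

\bibitem{BKMM}
C.~Bowtell, A.~Kathapurkar, N.~Morrison and R.~Mycroft,
\emph{Perfect tilings of $3$-graphs with the generalised triangle},
arXiv:2505.05606.

\bibitem{Er}
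P.~Erd\H{o}s,
\emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{GKLY}
M.~Guo, T.~Kan, H.~Lu and F.~Yuan,
\emph{Ore-degree conditions for hypergraph matchings},
arXiv:2610.41787.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi,
\emph{Proof of a conjecture of P.~Erd\H{o}s},
Combinatorial theory and its applications II, North-Holland, Amsterdam, 1970, 601--623.

\bibitem{HLS}
J.~Han, A.~Lo and N.~Sanhueza-Matamala,
\emph{Covering and tiling hypergraphs with tight cycles},
Combin. Probab. Comput. \textbf{30} (2021), 288--329; arXiv:1701.08115.

\bibitem{Ka}
J.~Kahn,
\emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem},
Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{KM}
P.~Keevash and R.~Mycroft,
\emph{A geometric theory for hypergraph matching},
Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

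\bibitem{KO}
D.~K\"uhn and D.~Osthus,
\emph{The minimum degree threshold for perfect graph packings},
Combinatorica \textbf{29} (2009), 65--107.

\bibitem{La}
R.~Lang,
\emph{Tiling dense hypergraphs},
arXiv:2308.12281.

\bibitem{LM}
A.~Lo and K.~Markstr\"om,
\emph{$F$-factors in hypergraphs via absorption},
Graphs Combin. \textbf{31} (2015), 679--712.

\bibitem{MR}
J.~Ma and M.~Rong,
\emph{The codegree Tur\'an density of tight cycles},
arXiv:2512.23011.

\bibitem{My}
R.~Mycroft,
\emph{Packing $k$-partite $k$-uniform hypergraphs},
J. Combin. Theory Ser. A \textbf{138} (2016), 60--132.

\bibitem{PSS}
S.~Piga, N.~Sanhueza-Matamala and M.~Schacht,
\emph{The codegree Tur\'an density of $3$-uniform tight cycles},
arXiv:2408.02588.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi,
\emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree},
J. Combin. Theory Ser. A \textbf{116} (2009), 613--636.

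\bibitem{Sa}
M.~Sankar,
\emph{The Tur\'an density of $4$-uniform tight cycles},
arXiv:2411.01782.

\bibitem{WZ}
M.~H.~Wooders and W.~R.~Zame,
\emph{Large games: fair and stable outcomes},
J. Econom. Theory \textbf{42} (1987), 59--93.

\end{thebibliography}

\end{document}
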